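# Hyperbolic distortion as a Berezin transform, with applications to angular derivatives and petals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gumenyuk, Kourou and Roth characterized the conformality of hyperbolic petals of semigroups by an integral of the hyperbolic distortion along a backward orbit. Their criterion was later extended to a radial criterion for arbitrary self-maps of the disk. We show that the Schwarz–Pick defect of any self-map is comparable to the Berezin transform of any one sublevel set of its distortion, and we describe all possible defects up to constant factors. This gives area criteria for the angular derivative, and it determines exactly which measures can replace length on the radius. We then characterize the conformality of parabolic petals, answering a question of Gumenyuk, Kourou and Roth. The parabolic criterion also holds for discrete, non-univalent iteration.

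## 1. Known and new results

Hyperbolic metrics have curvature $-1$. We write $\lambda_U$ and $d_U$ for the hyperbolic density and distance of a domain $U$, and simply $d$ in the unit disk $\mathbb D$ and the upper half-plane $\mathbb H$. Further, $B(z,\rho)$ is a hyperbolic disk, $dA$ is Euclidean area, and $dm=\lambda_{\mathbb D}^2\,dA$. All maps are holomorphic.

The *hyperbolic distortion* of $f:\mathbb D\to\mathbb D$ is
$$D_f(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2}\in[0,1].$$
We call $f$ *conformal at* $\sigma\in\partial\mathbb D$ if $(f(z)-\omega)/(z-\sigma)$ has a finite angular limit at $\sigma$ for some $\omega\in\partial\mathbb D$. Both notions are Möbius invariant, and we also use them in $\mathbb H$.

### Previous results

Let $(\phi_t)$ be a one-parameter semigroup in $\mathbb D$ which is not a group. A *petal* $\Delta$ is a component of the interior of $\bigcap_{t\ge0}\phi_t(\mathbb D)$. The semigroup acts on $\Delta$ as a group of automorphisms. The backward orbits in $\Delta$ converge to a point $\sigma\in\partial\mathbb D$, where $\phi_t'(\sigma)=e^{\mu t}$ with $\mu\ge0$.

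The petal is *hyperbolic* if $\mu>0$. Otherwise it is *parabolic*, and $\sigma$ is the Denjoy–Wolff point $\tau$. The petal is *conformal* if some Riemann map $\mathbb D\to\Delta$ is conformal at $1$ with boundary value $\sigma$. For $z_0\in\Delta$ put
$$Q(t)=\frac{\lambda_\Delta(z_0)}{\lambda_{\mathbb D}(\phi_t(z_0))\,|\phi_t'(z_0)|}\ge1,\qquad t\in\mathbb R .$$

**Theorem A** (Gumenyuk–Kourou–Roth [7, Theorem 1.1]). *A hyperbolic petal is conformal if and only if $\int_{-\infty}^0\log Q(t)\,dt<\infty$.*

The strongest extension known to me is due to Ivrii and Urbański [9, Theorem B.1] and to Gumenyuk, Kourou, Moucha and Roth [6, Theorem 2].

**Theorem B.** *A map $f:\mathbb D\to\mathbb D$ is conformal at $\sigma$ if and only if*
$$\int_0^1\bigl(1-D_f(r\sigma)\bigr)\frac{dr}{1-r}<\infty .$$

From this, [6, Theorem 3] derives a discrete version of Theorem A at repelling fixed points. A conical form of the integral appears in [1].

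These results are all non-tangential, whereas orbits in a parabolic petal are horocycles of the petal. For parabolic petals, [7, Theorem 5.1] shows that positive hyperbolic step implies conformality, and gives a general criterion in terms of the Koenigs function. Question 6 of [7] asks for a criterion in terms of hyperbolic geometry and dynamics alone.

### New results

Put
$$K(z,w)=\frac{(1-|z|^2)^2(1-|w|^2)^2}{|1-\bar zw|^4}=\cosh^{-4}\frac{d(z,w)}2,\qquad \mathcal Bg(z)=\int_{\mathbb D}K(z,w)g(w)\,dm(w).$$
Up to the factor $4\pi$, $\mathcal B$ is the Berezin transform. Let $E_c=\{z:D_f(z)<c\}$. A set is *$\delta$-separated* if its distinct points are at hyperbolic distance at least $\delta$.

**Theorem 1.** (a) *Let $0<c<1$ and $p>1$. For every $f:\mathbb D\to\mathbb D$,*
$$1-D_f\asymp\mathcal B\mathbf 1_{E_c}\asymp\mathcal B\bigl((1-D_f)^p\bigr)\quad\text{on }\mathbb D,$$
*with constants depending only on $c$ and $p$.*

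(b) *For every $f$ there is a $1$-separated set $Z$ such that, with absolute constants,*
$$1-D_f(z)\asymp\sum_{a\in Z}K(z,a),\qquad z\in\mathbb D.\tag{1}$$
*Conversely, for every $\delta$-separated set $Z$ some $f:\mathbb D\to\mathbb D$ satisfies (1), with constants depending only on $\delta$.*

In particular, $1-D_f(0)\asymp\operatorname{Area}(E_c)$. This is a non-univalent analogue of the estimate of Rohde and Wong for the conformal radius [12].

Fix $\sigma\in\partial\mathbb D$ and put $\kappa(z)=(1-|z|^2)^2/|\sigma-z|^2$.

**Theorem 2.** *Let $f:\mathbb D\to\mathbb D$, $0<c<1$ and $p>1$, and let $Z$ be a separated set satisfying (1). The following are equivalent:*

1. *$f$ is conformal at $\sigma$;*
2. *$\int_{E_c}|\sigma-z|^{-2}\,dA(z)<\infty$;*
3. *$\int_{\mathbb D}(1-D_f(z))^p\,|\sigma-z|^{-2}\,dA(z)<\infty$;*
4. *$\sum_{a\in Z}\kappa(a)<\infty$.*

*The equivalence fails for $p=1$.*

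So one need not know the rate at which $D_f$ tends to $1$: any single sublevel set decides conformality. Condition 2 is a counterpart, for arbitrary self-maps, of the area conditions for univalent maps of Rodin–Warschawski [11] and Burdzy [5].

The next theorem finds all criteria of the form of Theorem B. For a positive Borel measure $\nu$ on $\mathbb D$, finite on compact sets, put $\tilde\nu(w)=\int K(z,w)\,d\nu(z)\in[0,\infty]$.

**Theorem 3.** (a) *The condition $\int(1-D_f)\,d\nu<\infty$ is sufficient for conformality at $\sigma$, for all $f$, if and only if*
$$\inf_{0\le r<1}\tilde\nu(r\sigma)>0 .$$

(b) *It is necessary for conformality at $\sigma$, for all $f$, if and only if*
$$\int_{\mathbb D}(\tilde\nu-C\kappa)_+\,dm<\infty\quad\text{for some }C>0 .$$

(c) *If it is both, then $\inf_{0\le r<1}\nu(B(r\sigma,\rho))>0$ for some $\rho$.*

By (c), no measure on a horocycle gives such a criterion for general self-maps. For parabolic dynamics there is nevertheless a criterion along orbits.

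**Theorem 4.** *Let $\phi:\mathbb D\to\mathbb D$ have no fixed point, and let $\psi:\mathbb H\to\mathbb D$ satisfy $\phi(\psi(w))=\psi(w+1)$. Put $s_n(z)=d(\phi^{\circ n}(z),\phi^{\circ(n+1)}(z))$. Then $\psi$ is conformal at $\infty$ if and only if*
$$\sum_{n\ge1}\frac1{n^2s_n(z)}<\infty\tag{2}$$
*for some, equivalently every, $z\in\mathbb D$.*

Such maps $\psi$ are the parabolic pre-models of backward iteration theory; see [10]. Neither $\phi$ nor $\psi$ is assumed univalent. The equation with $w-1$ in place of $w+1$ reduces to this one by reflection.

**Theorem 5.** (a) *A parabolic petal is conformal if and only if $\int_1^\infty Q(t)\,t^{-2}dt<\infty$. Equivalently,*
$$\int_1^\infty\frac{1-|\phi_t(z)|^2}{|\phi_t'(z)|}\,\frac{dt}{t^2}<\infty\tag{3}$$
*for some $z\in\mathbb D$. In that case (3) converges locally uniformly in $\mathbb D$.*

(b) *A petal of a non-elliptic semigroup, whether hyperbolic or parabolic, is conformal if and only if*
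$$\int_{-\infty}^{\infty}\bigl(Q(t)-1\bigr)\exp\bigl(-\mu t-d_\Delta(z_0,\phi_t(z_0))\bigr)\,dt<\infty .$$

Part (a) answers Question 6 of [7]. Part (b) combines it with Theorem A in one formula. Elliptic semigroups have only hyperbolic petals, so all petals are now covered.

Besides classical function theory and the basic facts on petals collected in [7, §2], the proofs use Theorems A and B and one theorem of Heins, stated in §3.

## 2. Proof of Theorem 1(a)

We repeatedly use the elementary estimates
$$e^{-2d(z,w)}\le K(z,w)\le16e^{-2d(z,w)},\qquad K(z,w)\le e^{2d(w,w')}K(z,w'),\tag{4}$$
and the identity
$$\int_{d(z,w)\ge\rho}K(z,w)\,dm(w)=4\pi\cosh^{-2}(\rho/2).\tag{5}$$

In this section $\nabla$ is the hyperbolic gradient. Let $\Delta_h=(1-|z|^2)^2\partial\bar\partial$ be the hyperbolic Laplacian, and set
$$L=2-\Delta_h,\qquad v=1-D_f^2 .$$
The function $v$ is smooth, also at critical points of $f$, and $1-D_f\le v\le2(1-D_f)$. For automorphisms all terms in Theorem 1(a) vanish, so we assume $v>0$.

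Differential inequalities coming from the curvature equation were used for boundary Schwarz lemmas in [4]. We need the following exact form.

**Lemma 6.** *There is a function $b$ with $0\le b\le v$ such that*
$$Lv=2v^2+4b^2,\qquad|\nabla v|^2=4(1-v)b^2 .$$

*Proof.* By Möbius invariance it suffices to compute at $z=0$, with $f(z)=a_1z+a_2z^2+a_3z^3+\cdots$. The Schwarz–Pick lemma for $f(z)/z$ gives $b:=|a_2|\le1-|a_1|^2=v(0)$. Expanding,
$$D_f^2=|a_1|^2+\operatorname{Re}(4\bar a_1a_2z+6\bar a_1a_3z^2)+\bigl(4b^2-2|a_1|^2(1-|a_1|^2)\bigr)|z|^2+O(|z|^3).$$
Hence at $0$ we have $\Delta_hv=2v(1-v)-4b^2$ and $|\nabla v|=2|a_1|b$. ∎

In particular $2v^2\le Lv\le6v^2$ and $|\nabla v|\le2v$. The gradient bound gives the known Harnack inequality (compare [2])
$$v(z)\le e^{2d(z,w)}v(w).\tag{6}$$

**Lemma 7.** *Let $u\in C^2(\mathbb D)$, with $u$, $|\nabla u|$ and $\Delta_hu$ bounded. Then*
$$\mathcal B(Lu)(z)=4\int_{\mathbb D} K(z,w)^{3/2}u(w)\,dm(w).\tag{7}$$
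*If moreover $Lu\ge0$, then $\mathcal B(Lu)\le96\pi u$.*

*Proof.* By invariance take $z=0$. Then $K=(1-|w|^2)^2$, and direct computation gives $LK=4K^{3/2}$. Apply Green's identity on $B(0,\rho)$. On its boundary $K$ and $|\nabla K|$ are $O(e^{-2\rho})$, and the boundary has length $2\pi\sinh\rho$. The boundary terms therefore tend to $0$, which proves (7).

Next consider the Legendre function
$$\Gamma(\rho)=\frac1{2\pi}\Bigl(\cosh\rho\,\log\coth\frac\rho2-1\Bigr)=\frac1{2\pi}\sum_{k\ge1}\frac{(\cosh\rho)^{-2k}}{2k+1}.$$
It solves $\Gamma''+\Gamma'\coth\rho=2\Gamma$ and has the singularity $-\frac1{2\pi}\log\rho$ at $0$. Both $\Gamma$ and $\Gamma'$ are $O(e^{-2\rho})$ at infinity. Green's identity gives
$$u(0)=\int_{\mathbb D}\Gamma(d(0,w))\,Lu(w)\,dm(w).$$
Finally, $\Gamma(\rho)\ge e^{-2\rho}/(6\pi)$, so $\Gamma(d(0,w))\ge K(0,w)/(96\pi)$ by (4). ∎

*Proof of Theorem 1(a).* We prove the chain
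$$v\lesssim\mathcal B\mathbf 1_{E_c}\lesssim\mathcal B(v^p)\lesssim\mathcal B(v^2)\lesssim v .\tag{8}$$
The second inequality holds because $v>1-c^2$ on $E_c$. The fourth follows from Lemma 7, since $Lv\ge2v^2$.

For the third, note that $u=v^p$ satisfies the hypotheses of (7), because $v^{p-2}|\nabla v|^2\le4v^p$. We have $\Delta_h(v^p)\ge pv^{p-1}(2v-6v^2)$, so
$$L(v^p)\le-2(p-1)v^p+6p\,v^2 .$$
By (7), $\mathcal B(L(v^p))\ge0$. Hence $(p-1)\mathcal B(v^p)\le3p\,\mathcal B(v^2)$.

For the first, fix $F\in C^2[0,1]$ with $F(t)\ge t$ everywhere and $F(t)=t/(1-t)$ for $t\le1-c^2$. Outside $E_c$, Lemma 6 gives
$$\Delta_hF(v)=\frac{2v(1-v)-4b^2}{(1-v)^2}+\frac{8b^2}{(1-v)^2}\ge2F(v).$$
So $LF(v)\le0$ outside $E_c$. On $E_c$, $LF(v)$ is bounded by a constant $C$ depending only on $F$. By (7) and (6),
$$C\,\mathcal B\mathbf 1_{E_c}(z)\ge\mathcal B(LF(v))(z)\ge4\int_{B(z,1)}K(z,w)^{3/2}v(w)\,dm(w)\gtrsim v(z).\qquad∎$$

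## 3. Proof of Theorem 1(b)

We begin with an observation.

$(*)$ *If $Z\subset E_{1/2}$ is $1$-separated and $E_c\subset\bigcup_{a\in Z}B(a,1)$, then (1) holds with constants depending only on $c$.*

Indeed, (8) and (4) give $v\lesssim\mathcal B\mathbf 1_{E_c}\lesssim\sum_aK(\cdot,a)$. Conversely, $v\gtrsim1$ on the disjoint disks $B(a,1/2)$ by (6), so $\sum_aK(\cdot,a)\lesssim\mathcal B(v^2)\lesssim v$.

Given $f$, a maximal $1$-separated subset of $E_{1/2}$ satisfies the hypothesis of $(*)$ with $c=1/2$. This proves the first assertion.

For the converse, choose an absolute constant $\rho_0\ge2$ such that every $\rho_0$-separated set $Z$ satisfies
$$\sum_{a\in Z}K(z,a)\le\tfrac32,\qquad z\in\mathbb D.\tag{9}$$
This is possible. At most one point of $Z$ lies in $B(z,\rho_0/2)$, and it contributes at most $1$. By (4), the other points contribute at most a constant times the integral (5) with $\rho=\rho_0/2-1$.

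Replace the given $\delta$-separated set by a maximal $\rho_0$-separated subset. Every original point is within $\rho_0$ of a retained point, and a disk of radius $\rho_0$ contains a bounded number of original points. So the sum in (1) changes by a factor bounded in terms of $\delta$. We may therefore assume that $Z$ is $\rho_0$-separated.

Suppose first that $Z$ is finite. By a theorem of Heins [8, §29], *there is a finite Blaschke product $f$ whose critical points in $\mathbb D$ are exactly the points of $Z$, all simple*. Composing with an automorphism, we arrange $f(0)=0$. Put
$$t_a(z)=\Bigl|\frac{z-a}{1-\bar az}\Bigr|,\qquad\chi=\frac12\prod_{a\in Z}t_a\,e^{(1-t_a^2)/2}\le\frac12 .$$
The function $u=\log(\chi/D_f)$ extends smoothly across $Z$. It tends to $-\log2$ at $\partial\mathbb D$, since $D_f\to1$ there.

Off $Z$, the curvature equation gives $\Delta_h\log D_f=D_f^2-1$. Also $\Delta_h(1-t_a^2)=-K(\cdot,a)$. By continuity, on all of $\mathbb D$,
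$$\Delta_hu=1-D_f^2-\tfrac12\sum_aK(\cdot,a)\ge\tfrac14-D_f^2 .$$
At a positive maximum of $u$ we would have $D_f=\chi e^{-u}<1/2$, hence $\Delta_hu>0$, which is impossible. Thus $D_f\ge\chi$.

If $d(z,a)\ge1$, then
$$-\log t_a-\tfrac12(1-t_a^2)\lesssim(1-t_a^2)^2=K(z,a).$$
With (9), this gives an absolute constant $c_0>0$ such that
$$D_f=0\ \text{ on }Z,\qquad D_f\ge c_0\ \text{ outside }\bigcup_{a\in Z}B(a,1).\tag{10}$$

If $Z$ is infinite, exhaust it by finite sets and take a locally uniform subsequential limit of the corresponding maps. The limit fixes $0$, so it is a self-map of $\mathbb D$, and it satisfies (10). In both cases $(*)$ applies with $c=c_0$. ∎

## 4. Proof of Theorem 2

For $0\le r<1$ and $w\in\mathbb D$ we have $|1-r\bar\sigma w|\asymp(1-r)+|\sigma-w|$. Therefore
$$\int_0^1K(r\sigma,w)\frac{dr}{1-r}\asymp(1-|w|^2)^2\int_0^1\frac{t\,dt}{(t+|\sigma-w|)^4}\asymp\kappa(w).\tag{11}$$
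Integrate the estimates of Theorem 1(a), and (1), along the radius against $dr/(1-r)$. Since $\kappa\,dm=4|\sigma-w|^{-2}dA$, Tonelli's theorem and (11) show that the quantities in conditions 2, 3 and 4 are each comparable to the integral in Theorem B. This proves the equivalence.

We record two more properties of $\kappa$:
$$\kappa(w)\lesssim e^{2d(w,w')}\kappa(w'),\qquad\kappa(w)\asymp K(w,r_w\sigma),\quad\text{where } r_w=1-\tfrac12|\sigma-w| .\tag{12}$$
The first follows from (11) and (4). The second follows from the estimate preceding (11).

For $p=1$, pass to $\mathbb H$ with $\sigma=\infty$, where $\kappa(w)=4(\operatorname{Im}w)^2/|w+i|^2$. Let
$$a_n=3^n(1+i\theta_n),\qquad\theta_n=\frac1{\sqrt n\,\log n},\qquad n\ge3 .$$
These points form a separated set $Z$. Let $f$ satisfy (1) for this set. Since $\sum\kappa(a_n)\asymp\sum\theta_n^2<\infty$, the map $f$ is conformal at $\infty$.

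For fixed $n$, the points $w_j=3^n(1+ie^j\theta_n)$, with integer $0\le j\le\log(1/\theta_n)$, are $1$-separated. They satisfy $K(a_n,w_j)\kappa(w_j)\asymp\theta_n^2$. Integrating over the disks $B(w_j,1/2)$ gives $\mathcal B\kappa(a_n)\gtrsim\theta_n^2\log(1/\theta_n)$. Hence
$$\int(1-D_f)\,\kappa\,dm\asymp\sum_n\mathcal B\kappa(a_n)\gtrsim\sum_n\frac1{n\log n}=\infty .\qquad∎$$

## 5. Proof of Theorem 3

If $f$ and $Z$ are related by (1), then Theorem 1 and Tonelli's theorem give
$$\int(1-D_f)\,d\nu\asymp\int_{E_{1/2}}\tilde\nu\,dm\asymp\sum_{a\in Z}\tilde\nu(a).\tag{13}$$
By (4),
$$\tilde\nu(w)\le e^{2d(w,w')}\tilde\nu(w').\tag{14}$$

**(a)** Suppose the infimum is positive. By (14), (4) and (12),
$$\tilde\nu(w)\gtrsim K(w,r_w\sigma)\,\tilde\nu(r_w\sigma)\gtrsim\kappa(w).$$
Sufficiency now follows from (13) and Theorem 2.

Suppose the infimum is zero. By (14), either $\tilde\nu\equiv0$ or $\tilde\nu$ has a positive lower bound on each compact set. So there is a $1$-separated sequence $a_n=r_n\sigma$ with $\tilde\nu(a_n)\le2^{-n}$. Let $f$ correspond to this sequence by Theorem 1(b). Then $\int(1-D_f)\,d\nu<\infty$. But $\kappa(a_n)\ge1$, so $f$ is not conformal at $\sigma$.

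**(b)** If $(\tilde\nu-C\kappa)_+$ is integrable, necessity follows from (13) and condition 2 of Theorem 2.

Conversely, assume necessity. By Theorem 1(b), Theorem 2 and (13), every $1$-separated set $Z$ satisfies
$$\sum_{a\in Z}\kappa(a)<\infty\ \Longrightarrow\ \sum_{a\in Z}\tilde\nu(a)<\infty .\tag{15}$$

We first show that $\tilde\nu$ is bounded. Otherwise choose $w_n$ with $\tilde\nu(w_n)\ge e^{2n}$. Move a distance $n$ from $w_n$ along the geodesic perpendicular to the diameter $(-\sigma,\sigma)$, away from that diameter, and call the endpoint $a_n$. Then $\tilde\nu(a_n)\ge1$ by (14), and $\kappa(a_n)\lesssim e^{-2n}$ by (12). Since $d(0,a_n)\ge n$, some subsequence is $1$-separated. This contradicts (15). So $\tilde\nu\le N$ for some $N$.

Let $\Lambda$ be a maximal $1$-separated subset of $\mathbb D$, and put
$$\Lambda_k=\{a\in\Lambda:\tilde\nu(a)>2^k\kappa(a)\}.$$
Suppose $\sum_{\Lambda_k}\tilde\nu=\infty$ for every $k\ge1$. We can then choose pairwise disjoint finite sets $Z_k\subset\Lambda_k$ with $1\le\sum_{Z_k}\tilde\nu\le N+1$. They satisfy $\sum_{Z_k}\kappa\le2^{-k}(N+1)$, so their union contradicts (15).

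Thus $\sum_{\Lambda_k}\tilde\nu<\infty$ for some $k$. By (12) and (14), there is a constant $C$ such that $\tilde\nu\le C\kappa$ on $B(a,1)$ for every $a\in\Lambda\setminus\Lambda_k$. The disks $B(a,1)$, $a\in\Lambda$, cover $\mathbb D$. Therefore
$$\int(\tilde\nu-C\kappa)_+\,dm\le\sum_{a\in\Lambda_k}\int_{B(a,1)}\tilde\nu\,dm\lesssim\sum_{a\in\Lambda_k}\tilde\nu(a)<\infty .$$

**(c)** We have just seen that $\tilde\nu\le N$, so $\nu(B(w,1))\lesssim N$ for all $w$. By (4), Tonelli's theorem and (5), for $\rho\ge1$,
$$\int_{d(z,r\sigma)\ge\rho}K(z,r\sigma)\,d\nu(z)\lesssim\int_{d(w,r\sigma)\ge\rho-1}K(w,r\sigma)\,\nu(B(w,1))\,dm(w)\lesssim Ne^{-\rho}.$$
Since $K\le1$, we get $\nu(B(r\sigma,\rho))\ge\tilde\nu(r\sigma)-O(Ne^{-\rho})$. By (a), this has a positive lower bound when $\rho$ is large. ∎

**Example.** In $\mathbb H$ we have $K(w,w')=16(\operatorname{Im}w\operatorname{Im}w')^2/|w-\overline{w'}|^4$. Let $\nu=x^\alpha dx$ on $\{x+i:x\ge1\}$, with $-1<\alpha<3$. Then $\tilde\nu(iy)\asymp y^{\alpha-1}$ for $y\ge1$. So the purely tangential condition
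$$\int_1^\infty\bigl(1-D_f(x+i)\bigr)\,x\,dx<\infty$$
implies conformality at $\infty$, and no smaller power of $x$ suffices.

## 6. Proof of Theorem 4

Conjugate so that $\phi$ and $\psi$ are self-maps of $\mathbb H$ and the Denjoy–Wolff point of $\phi$ is $\infty$. Put $q(\zeta)=\phi(\zeta)-\zeta$. This function has no zeros, and $\operatorname{Im}q\ge0$ by Wolff's lemma. The Schwarz–Pick lemma gives
$$|q'(\zeta)|\le\frac{\operatorname{Im}q(\zeta)}{\operatorname{Im}\zeta},\qquad\Bigl|\frac{q(\zeta)-q(\zeta')}{\zeta-\zeta'}\Bigr|^2\le\frac{\operatorname{Im}q(\zeta)}{\operatorname{Im}\zeta}\,\frac{\operatorname{Im}q(\zeta')}{\operatorname{Im}\zeta'} .\tag{16}$$
Both inequalities are trivial if $q$ is a real constant.

**Lemma 8.** *The map $\psi$ is injective on some half-plane $\{\operatorname{Im}w>Y_0\}$.*

*Proof.* We combine an injectivity argument familiar from free probability (compare [3]) with the usual rescaling along a backward orbit (compare [10]).

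If $\phi(\zeta)=\phi(\zeta')$ with $\zeta\ne\zeta'$, the difference quotient in (16) equals $-1$. So $\phi$ is injective on $U=\{\zeta:\operatorname{Im}q(\zeta)<\operatorname{Im}\zeta\}$. For $\operatorname{Im}w>2$,
$$\frac{\operatorname{Im}\psi(w+1)}{\operatorname{Im}\psi(w)}\le e^{d(w,w+1)}\le e^{1/2}<2,$$
and hence $\psi(w)\in U$. By induction, for $\operatorname{Im}w,\operatorname{Im}w'>2$,
$$\psi(w)=\psi(w')\ \Longrightarrow\ \psi(w-n)=\psi(w'-n)\quad\text{for all }n\ge0.\tag{17}$$

Let $T_n$ be the affine automorphism of $\mathbb H$ taking $\psi(i-n)$ to $i$. Put
$$g_n(w)=T_n(\psi(w-n)),\qquad A_n=T_n\circ\phi\circ T_n^{-1}.$$
Then $g_n(i)=i$ and $A_n(g_n(w))=g_n(w+1)$. In particular $A_n(i)$ stays in a compact subset of $\mathbb H$. Along a subsequence, $g_n\to g$ and $A_n\to A$ locally uniformly, where $g$ and $A$ are self-maps of $\mathbb H$ with
$$A(g(w))=g(w+1),\qquad\operatorname{Im}A(\zeta)\ge\operatorname{Im}\zeta .$$

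The sequence $d(\psi(w-n),\psi(w'-n))$ is non-decreasing in $n$, so it converges to $d(g(w),g(w'))$. This limit does not change when $w$ and $w'$ are both shifted by $1$. It is positive for $w'=w+1$, because $\phi$ has no fixed point. Thus $A$ preserves the distance between the distinct points $g(i)$ and $g(i+1)$. It follows that $A$ is an automorphism other than the identity.

The inequality $\operatorname{Im}A(\zeta)\ge\operatorname{Im}\zeta$ forces $A(\zeta)=\alpha\zeta+\beta$ with $\alpha\ge1$ and $\beta\in\mathbb R$. Moreover
$$\log\alpha\le d(g(w),g(w+1))\le1/\operatorname{Im}w\quad\text{for all }w\in\mathbb H .$$
So $\alpha=1$, $\beta\ne0$, and $g(w+1)=g(w)+\beta$.

Consequently $g'$ and $\operatorname{Im}g$ are $1$-periodic. For $y\ge1$, the Schwarz–Pick lemma gives
$$|g'(x+iy)|\le\frac{\operatorname{Im}g(x+iy)}y\le\operatorname{Im}g(x+i),$$
and the right side is bounded. Viewed as a function of $e^{2\pi iw}$, $g'$ therefore has a removable singularity at $0$. So $g'$ tends uniformly to a constant as $\operatorname{Im}w\to\infty$. The constant is $\beta$, since $\int_w^{w+1}g'=\beta$.

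Hence $\operatorname{Re}(g'/\beta)>0$ on a half-plane $\{\operatorname{Im}w>Y_0\}$ with $Y_0\ge2$, and $g$ is injective there. If $\psi(w)=\psi(w')$ in this half-plane, then (17) gives $g(w)=g(w')$, so $w=w'$. ∎

From now on gradients are Euclidean.

**Step 1: the hyperbolic steps.** Put $S(\zeta)=\operatorname{Im}\zeta/|q(\zeta)|$. By (16),
$$|\nabla\log S(\zeta)|\le\frac2{\operatorname{Im}\zeta},\qquad\text{so}\qquad S(\zeta)\le e^{2d(\zeta,\zeta')}S(\zeta').\tag{18}$$
If $s=d(\zeta,\phi(\zeta))$, then
$$2\sinh\frac s2=\frac{|q(\zeta)|}{\sqrt{\operatorname{Im}\zeta\,\operatorname{Im}\phi(\zeta)}},\qquad1\le\frac{\operatorname{Im}\phi(\zeta)}{\operatorname{Im}\zeta}\le e^s .$$
The sequence $s_n(\zeta)$ is non-increasing, and hence bounded. Therefore
$$1/s_n(\zeta)\asymp S(\phi^{\circ n}(\zeta)),\tag{19}$$
with constants independent of $n$. Two orbits stay a bounded hyperbolic distance apart. By (18) and (19), the convergence of (2) does not depend on the starting point.

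**Step 2: a Lipschitz function.** Put $Y=Y_0+2$ and
$$R(w)=S(\psi(w))=\frac{\operatorname{Im}\psi(w)}{|\psi(w+1)-\psi(w)|}.$$
Let $w=x+iy$ with $y\ge Y$. By Lemma 8, $\psi$ is univalent on the Euclidean disk of radius $2$ about $w$. Koebe's growth theorem gives
$$\tfrac49|\psi'(w)|\le|\psi(w+1)-\psi(w)|\le4|\psi'(w)| .$$
Since $D_\psi=y|\psi'|/\operatorname{Im}\psi$, we obtain
$$\frac y{4R(w)}\le D_\psi(w)\le\frac{9y}{4R(w)} .\tag{20}$$
By (18),
$$|\nabla R(w)|\le\frac{2|\psi'(w)|}{|\psi(w+1)-\psi(w)|}\le5 .$$
Thus $\eta(x):=R(x+iY)$ is $5$-Lipschitz, and $|R(x+iy)-\eta(x)|\le5y$ for $y\ge Y$.

**Step 3: the sublevel set.** Let $E=\{D_\psi<1/100\}$. For $y\ge Y$, Step 2 gives
$$y<\frac{\eta(x)}{230}\ \Longrightarrow\ x+iy\in E\ \Longrightarrow\ y<\frac{\eta(x)}{20}.\tag{21}$$
By Theorem 2, transferred to $\mathbb H$, the map $\psi$ is conformal at $\infty$ if and only if $\int_E|w+i|^{-2}dA<\infty$.

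The strip $0<y<Y$ contributes a finite amount to this integral. Since $\eta(x)\le\eta(0)+5|x|$, we have $|w+i|^2\asymp1+x^2$ whenever $y<\eta(x)/20$. By (21), conformality is equivalent to
$$\int_{\mathbb R}\frac{\eta(x)}{1+x^2}\,dx<\infty .$$
As $\eta$ is Lipschitz, this is equivalent to $\sum_{n\in\mathbb Z}\eta(n)/(1+n^2)<\infty$.

We have $D_\psi(w+1)=D_\phi(\psi(w))D_\psi(w)\le D_\psi(w)$. By (20), $\eta(n)$ is therefore bounded for $n\le0$. For $n\ge0$, (19) gives $\eta(n)\asymp1/s_n(\psi(iY))$. So the series converges exactly when (2) does. ∎

**Remark.** The functional equation is essential here. Let $f$ satisfy (1) in $\mathbb H$ with $Z=\{3^ni:n\ge1\}$. Then $1-D_f(x+i)=O(x^{-2})$, but $f$ is not conformal at $\infty$ by Theorem 2. For $\psi$ as in Theorem 4, by contrast, even $\sum_{n\ge1} n^{-2}D_\psi(n+iY)^{-1}<\infty$ implies conformality.

## 7. Proof of Theorem 5

Let $h$ be the Koenigs function, so that $h\circ\phi_t=h+t$, and put $\Omega=h(\mathbb D)$. The image $h(\Delta)$ is a horizontal half-plane if $\Delta$ is parabolic, and a horizontal strip of width $\pi/\mu$ if $\Delta$ is hyperbolic [7, §2].

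Since $\phi_t$ is an automorphism of $\Delta$,
$$Q(t)=\frac{\lambda_\Delta}{\lambda_{\mathbb D}}(\phi_t(z_0))=\frac{\lambda_{h(\Delta)}(h(z_0))}{\lambda_\Omega(h(z_0)+t)}\asymp\operatorname{dist}(h(z_0)+t,\partial\Omega),\tag{22}$$
where the last step is Koebe's one-quarter theorem. By the Schwarz–Pick lemma, $Q$ is non-decreasing.

**(a)** After conjugating the semigroup by $z\mapsto\bar z$ if necessary, and adding a constant to $h$, we may assume $h(\Delta)=\mathbb H$. Then $\psi=h^{-1}|_{\mathbb H}$ maps $\mathbb H$ conformally onto $\Delta$, and $\phi_t(\psi(w))=\psi(w+t)$.

We first check that $\Delta$ is conformal exactly when $\psi$ is conformal at $\infty$. Since $\psi(i+t)\to\tau$ as $t\to+\infty$, Lindelöf's theorem shows that $\psi$ has angular limit $\tau$ at $\infty$. Every Riemann map of $\Delta$ is $\psi$ composed with a Möbius map. So it remains to exclude that $\psi$ is conformal, with boundary value $\tau$, at a point $x_0\in\mathbb R$.

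Consider the positive harmonic function $u=(1-|\psi|^2)/|\tau-\psi|^2$. In the case to be excluded, Julia's lemma would give $u(x_0+iy)\gtrsim1/y$. By Wolff's lemma for $\phi_t$, the function $u(x+iy)$ is non-decreasing in $x$. Hence $\int_{x_0}^{x_0+1}u(x+iy)\,dx\to\infty$ as $y\to0$. This contradicts the Herglotz representation of $u$.

Now put $M(t,z)=(1-|\phi_t(z)|^2)/|\phi_t'(z)|$ for $t\ge0$. This function is non-decreasing in $t$, and $Q(t)$ is a constant multiple of $M(t,z_0)$. Each $\phi_t$ is univalent. So Koebe's distortion theorem and the Schwarz–Pick lemma give $M(t,z)\asymp M(t,z')$, uniformly for $t\ge0$ and for $z,z'$ in a compact subset of $\mathbb D$.

Apply §6 to $\phi=\phi_1$, and take $z'=\psi(iY)$. By (20) and (19),
$$M(n,z')\asymp\frac1{D_\psi(n+iY)}\asymp\eta(n)\asymp\frac1{s_n(z')},\qquad n\ge0 .$$
Since $M$ is monotone in $t$, (3) is equivalent to (2). Theorem 4 now gives the criterion. The uniform comparison of $M(t,z)$ with $M(t,z')$ gives the locally uniform convergence.

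**(b)** If $\Delta$ is parabolic, then $\mu=0$ and $\exp d_\Delta(z_0,\phi_t(z_0))\asymp1+t^2$. Since $Q$ is bounded for $t\le1$, the assertion is part (a).

If $\Delta$ is hyperbolic, then $d_\Delta(z_0,\phi_t(z_0))=\mu|t|+O(1)$. For $t\ge0$ the weight is comparable to $e^{-2\mu t}$, and $Q(t)=O(1+t)$ by (22). So this half of the integral always converges. For $t\le0$ the weight is comparable to $1$, and $Q-1\asymp\log Q$ because $1\le Q\le Q(0)$. The assertion is then Theorem A. ∎

### Examples

Positive hyperbolic step means $\inf_n s_n>0$, and then (2) converges. This recovers [7, Theorem 5.1(B)].

The borderline lies among semigroups of zero step. For $\gamma>0$, take the Koenigs domain
$$\Omega=\mathbb H\cup\{x+iy:x>e^{\gamma+1},\ y>-x/(\log x)^\gamma\}.$$
By (22), $Q(t)\asymp t/(\log t)^\gamma$ as $t\to+\infty$. The petal $h^{-1}(\mathbb H)$ is therefore conformal exactly when $\gamma>1$.

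Finally, take $\Omega=\mathbb C\setminus(-\infty,0]$ and $h(z_0)=i$. Then $Q(t)=1/\sin\bigl(\tfrac12\arg(t+i)\bigr)$. The integral in Theorem A converges, because $\log Q(t)=O(t^{-2})$ as $t\to-\infty$. But $Q(t)\sim2t$ as $t\to+\infty$, so the petal is not conformal. Thus the condition of Theorem A does not characterize conformality of parabolic petals, and the forward half of the integral in Theorem 5(b) cannot be dropped.
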